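\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\bP}{\bar P}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Sharp Forms of the Brouwer-type Inequality for\\ Signless Laplacian Eigenvalues of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
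Yuan and Zhang recently proved that the sum $S_k^+(G)$ of the $k$ largest signless Laplacian eigenvalues of a graph with $n$ vertices and $m$ edges is at most $m+\binom{k+1}{2}$. We show that this bound can be lowered by $2k(k-1)^2/((k+1)(n+Ck))$ for all $n$ and $k$, where $C$ is an absolute constant. The new term is optimal up to a factor $1+O(k/n)$. For $2\le k\le(\frac12-o(1))\sqrt n$ we find the optimal bound exactly, and we show that only $K_{k-1}\vee(K_2\sqcup(n-k-1)K_1)$ attains it. This graph is not extremal when $k\ge(\frac12+o(1))\sqrt n$. Just beyond that point, no extremal graph is a threshold graph.
\end{abstract}

\section{Introduction}
We consider only finite simple graphs. For a graph $G$ with $n$ vertices and $m$ edges, let $Q(G)=D(G)+A(G)$ be the sum of its degree matrix and its adjacency matrix. The eigenvalues of this signless Laplacian are $q_1(G)\ge\dots\ge q_n(G)\ge0$. For $0\le k\le n$, put
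\[
 S_k^+(G)=\sum_{i=1}^kq_i(G),\qquad \Gamma_k(G)=m+\binom{k+1}{2}-S_k^+(G).
\]
We call $\Gamma_k(G)$ the \emph{gap}. Its minimum over graphs of order $n$ is denoted by $\Gamma(n,k)$, and a graph attaining this minimum is \emph{extremal}.

Brouwer's conjecture says that the analogous gap for the Laplacian is nonnegative. It was proved by Kothari and Tudose~\cite{KT}, and equality is attained by threshold graphs; see Cai, Chen, Yang and Zhang~\cite{CCYZ} for the equality cases. Ashraf, Omidi and Tayfeh-Rezaie~\cite{AOT} conjectured that $\Gamma_k(G)\ge0$. After partial results, including those for $k=n-2$~\cite{CHJL} and for threshold graphs~\cite{HPTT}, Yuan and Zhang settled this conjecture.

\begin{theorem}[{\cite[Theorem 1.2 and Remark 4.9]{YZ}}]\label{thm:YZ}
Every graph satisfies $\Gamma_k(G)\ge0$ for all $k$, strictly if $k\ge2$. There is an absolute constant $\delta>0$ such that $\Gamma_k(G)\ge\delta$ whenever $G$ is not split and $k\ge1$.
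\end{theorem}

They also showed that complete split graphs have gap asymptotic to $2k(k-1)/n$ for fixed $k\ge2$, and they left the size of $\Gamma(n,k)$ undetermined. For $k=2$, Oliveira, de Lima, Rama and Carvalho~\cite{OLRC} conjectured that the star with one extra edge is the only extremal graph when $n\ge9$. Zhou, He and Shan~\cite{ZHS} proved this (see~\cite{YZ} for a reference to a corrigendum), and Zhou, Du and He~\cite{ZDH} treated graphs with a given number of edges. We know of no earlier result that gives the order of $\Gamma(n,k)$ for general $k$.

Our first theorem strengthens the inequality of Yuan and Zhang for every $k\ge2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
 S_k^+(G)\le m+\binom{k+1}{2}-\frac{2k(k-1)^2}{(k+1)(n+Ck)},\qquad k=1,\dots,n.
\]
Moreover, $\Gamma(n,k)=(1+O(k/n))\,\dfrac{2k(k-1)^2}{(k+1)n}$ uniformly for $2\le k<n$.
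\end{theorem}

For $1\le k<n$, let $F_{n,k}=K_{k-1}\vee(K_2\sqcup(n-k-1)K_1)$, where $\vee$ denotes the join. This is a threshold graph, and $F_{n,2}$ is the star with one extra edge. Let $\gamma_{n,k}$ be the least root of
\begin{equation}\label{eq:cubic}
 x^3-(n+3k-3)x^2+\bigl((k+1)n+4k(k-2)\bigr)x-2k(k-1)^2.
\end{equation}
It is natural to expect that $F_{n,k}$ is always extremal. The second theorem locates the point where this stops being true.

\begin{theorem}\label{thm:exact}
For every $\varepsilon>0$, the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] If $2\le k\le(\frac12-\varepsilon)\sqrt n$, then every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
 S_k^+(G)\le m+\binom{k+1}{2}-\gamma_{n,k},
\]
with equality if and only if $G\cong F_{n,k}$.
\item[(ii)] If $(\frac12+\varepsilon)\sqrt n\le k<n$, then $F_{n,k}$ is not extremal.
\item[(iii)] If $(\frac12+\varepsilon)\sqrt n\le k\le(\frac1{\sqrt3}-\varepsilon)\sqrt n$, then no extremal graph is a threshold graph.
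\end{enumerate}
\end{theorem}

We also show that $\Gamma(n,n-j)=n-3j+o(j)$ for $1\le j=o(n)$; see Proposition~\ref{prop:top}.

Section~\ref{sec:prelim} recalls two estimates from~\cite{YZ} and derives a bound in terms of degrees. Section~\ref{sec:split} gives our main identity. Sections~\ref{sec:asym} and~\ref{sec:small} prove the asymptotic and the exact lower bounds on the gap, and Section~\ref{sec:large} contains the constructions. We complete the proofs and discuss what remains open in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}
Constants implied by $O(\cdot)$ are absolute, and $\kappa=k^2/n$ throughout. We write $d_i$ and $N(i)$ for the degree and the neighborhood of a vertex $i$. The indicator vector of a set $X$ is $\one_X$, the standard basis vectors are $e_i$, and $J$ is an all-ones matrix. For $\Theta\succeq0$, put $\|f\|_\Theta^2=f\tp\Theta f$. Vectors and matrices indexed by a subset of $V(G)$ are extended by zeros.

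Given $G$ and $k\ge1$, let $\Gamma=\Gamma_k(G)$. Let $P$ be the orthogonal projection onto the span of orthonormal eigenvectors for $q_1,\dots,q_k$, and set
\[
 \bP=I-P,\qquad p_i=P_{ii},\qquad a_i=1-p_i,\qquad c_{il}=P_{il}\quad(i\ne l).
\]
Then $\sum_ip_i=k$ and $\sum_{l\ne i}c_{il}^2=p_ia_i$. By Fan's principle~\cite{Fan}, $\tr(PQ(G'))\le S_k^+(G')$ for every graph $G'$ on $V(G)$, with equality for $G'=G$.

\subsection{Two estimates of Yuan and Zhang}
\begin{lemma}[{\cite[Lemmas 2.2 and 2.3]{YZ}}]\label{lem:pair}
Let $\tau=\sum_ip_ia_i$ and $r_0=|\{i:a_i=0\}|$. If $a_ia_l>0$, put $\omega=a_i^{-1}+a_l^{-1}-1$ and
\[
 T_{il}=\begin{cases}\omega(c_{il}-a_ia_l)^2,&il\in E(G),\\
 \omega(c_{il}+p_ip_l/\omega)^2+p_ip_l(1-1/\omega),&il\notin E(G).\end{cases}
\]
If $a_l=0$, let $T_{il}=T_{li}$ be $0$ or $p_i$ in the two respective cases. Then
\[
 \tfrac12(\tau-1)^2+r_0+\sum_{i<l}T_{il}\le\Gamma+\tfrac12 .
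\]
\end{lemma}

A split graph with at least one edge has a partition into a clique $C$, of size $c$, and an independent set $I$ such that every vertex of $C$ has a neighbor in $I$. If some $z\in I$ is adjacent to all of $C$, put $\iota=0$ and $I'=I\setminus\{z\}$. Otherwise put $\iota=1$ and $I'=I$. For $i\in C$, let $u_i=(1+|N(i)\cap I'|)^{-1}$, and set
\[
 \sigma=\sum_{i\in C}u_i,\qquad M=\diag(u_i^{-1})+J,\qquad
 M^{-1}=\diag(u_i)-\frac{uu\tp}{1+\sigma}.
\]
Let $B$ and $Y$ be the $C\times I$ blocks of $Q(G)$ and $P$, and let $H$ be the $C\times C$ block of $\bP$.

\begin{lemma}[{\cite[Section 3 and Appendix D]{YZ}}]\label{lem:block}
With $\ell=c-k$, we have
\[
 \Gamma=\frac{\ell(\ell-1)}2+\iota\Bigl(\frac{\sigma}{1+\sigma}-\ell\Bigr)+\eta+L_H+L_Y+Z,
\]
where the last four terms are the nonnegative numbers
\begin{align*}
 \eta&=\frac{2}{1+\sigma}\sum_{i<h}u_iu_h|N(i)\cap N(h)\cap I'|,&
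 Z&=\sum_{l\in I}(c-\iota-d_l)p_l,\\
 L_H&=\|M^{1/2}(H-M^{-1})\|_F^2,& L_Y&=\|M^{1/2}(Y-M^{-1}B)\|_F^2 .
\end{align*}
If $\iota=1$, then $L_H\ge\ell\phi$, where $\phi=\theta-2+\theta^{-1}$ and $\theta=\lambda_{\min}(M)$. In this case $\phi\ge\max\{\frac12,\frac1{1+\sigma}\}$.
\end{lemma}

\subsection{A bound in terms of degrees}
\begin{lemma}\label{lem:degree}
There is an absolute constant $c_0>0$ with the following property. If $2\le j\le k\le n$, $\Delta\ge j$, and at most $k-j$ vertices of $G$ have degree at least $\Delta$, then $\Gamma_k(G)\ge c_0j^2/\Delta$.
\end{lemma}
\begin{proof}
Put $\delta_1=\min\{\delta,10^{-3}\}$.

\medskip\noindent\textbf{Case 1.} $\Gamma\ge\delta_1$. By Lemma~\ref{lem:pair}, each of $\tau$, $\tau^2$, $r_0$ and $\sum T_{il}$ is $O(\Gamma)$. Suppose $0<a_i\le1/2$. Since $\omega\ge1/a_i$, we have $(c_{il}-a_ia_l)^2/a_i\le T_{il}$ for an edge $il$, while $p_l\le4T_{il}$ and $c_{il}^2/a_i\le4T_{il}$ for a nonedge. Put
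\[
 z_i=-\bP e_i/\sqrt{a_i},\qquad \psi_i=\sqrt{a_i}\sum_{l\in N(i)}a_le_l,\qquad
 \epsilon_i=\|z_i-\psi_i\|^2 .
\]
Then $\|z_i\|=1$ and $\epsilon_i\le a_i+4\sum_lT_{il}$. Summing over these $i$ gives $\sum\epsilon_i=O(\Gamma)$.

At least $k-2\tau$ vertices have $a_i\le1/2$. Hence the set $U$ of vertices with $0<a_i\le1/2$, $d_i<\Delta$ and $\epsilon_i\le1/100$ has size at least $j-O(\Gamma)$. Since $j\ge j^2/\Delta$, we may assume that $\Gamma/j$ is smaller than any prescribed constant. Then $j$ is large and $|U|\ge j/2\ge2$. For $i\in U$ we have $0.81\le\|\psi_i\|^2\le\Delta a_i$, so $1/a_i\le2\Delta$.

For distinct $i,h\in U$, let $\rho_{ih}$ be the squared norm of $z_i$ outside $N(h)$. Suppose $\rho_{ih},\rho_{hi}\le1/100$. The restrictions of $\psi_i$ and $\psi_h$ to $N(i)\cap N(h)$ are positive multiples of each other, and both have norm at least $0.8$. Thus $\ip{z_i}{z_h}\ge0.64-0.21$. In every case, therefore,
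\[
 \rho_{ih}+\rho_{hi}+\ip{z_i}{z_h}^2\ge1/100 .
\]
On the other hand, summing over $i,h\in U$ gives
\begin{align*}
 \sum_{i\ne h}\ip{z_i}{z_h}^2&\le2\Delta\sum_{i\ne h}\frac{c_{ih}^2}{a_i}
 \le4\Delta\Bigl(\sum_i\epsilon_i+(2\tau)^2\Bigr)=O(\Delta\Gamma),\\
 \sum_{i\ne h}\rho_{ih}&\le2\Delta\sum_{h\in U}\Bigl(a_h+\sum_{l\notin N(h)\cup\{h\}}p_l\Bigr)=O(\Delta\Gamma).
\end{align*}
The second line uses $\sum_{i\in U}\bP_{il}^2\le\min\{a_l,p_l\}$. Hence $j^2=O(\Delta\Gamma)$.

\medskip\noindent\textbf{Case 2.} $\Gamma<\delta_1$. Then $G$ is split and has an edge, so Lemma~\ref{lem:block} applies. We first show that
\begin{equation}\label{eq:claim}
 \ell\in\{0,1\},\qquad \sigma<\ell+2,\qquad\text{and}\qquad \ell=0\ \text{ if }\iota=1.
\end{equation}
Let $\iota=0$. Clearly $\ell\in\{0,1\}$. If a second vertex of $I$ is adjacent to all of $C$, then $\eta\ge(\sigma^2-\sigma)/(1+\sigma)$, so $\sigma<2$. Otherwise $\tr H=\ell+\sum_{l\in I}p_l\le\ell+1+Z$. Put $t=\tr M^{-1}\ge\sigma^2/(1+\sigma)$. The Cauchy--Schwarz inequality gives $\tr H\ge t-\sqrt{tL_H}$. If $\sigma\ge\ell+2$, then $t\ge\ell+5/4$, and the two bounds on $\tr H$ contradict each other.

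Let $\iota=1$. The bound $L_H\ge\ell/2$ excludes every $\ell\notin\{0,1,2\}$. If $\ell=2$, then either $\sigma\ge1/3$ and $\Gamma\ge1/4$, or $\theta\ge3$ and $\Gamma\ge5/3$. Suppose $\ell=1$. Then
\[
 \Gamma=\eta+L_Y+Z+\bigl(L_H-\tfrac1{1+\sigma}\bigr),
\]
with nonnegative terms and $L_H\ge1/2$. Hence $\sigma\le2$ and $L_H\le2$. As $k<c$, some unit vector $x$ supported on $C$ satisfies $Px=0$, so that $Hx=x$ and $Y\tp x=0$. Now $x\tp Mx\le L_H+2\le4$. The vector $y=M^{-1}x$ has $\|y\|\ge x\tp M^{-1}x\ge1/4$ and $|y_i|\le2u_i$. Therefore
\[
 L_Y\ge\|B\tp y\|^2\ge\|y\|^2-4(1+\sigma)\eta\ge\tfrac1{16}-12\eta,
\]
which contradicts $\Gamma<10^{-3}$. So $\ell=0$, and $\sigma/(1+\sigma)\le\Gamma$ completes the proof of~\eqref{eq:claim}.

Let $U=\{i\in C:d_i<\Delta\}$. Then $|U|\ge j+\ell$, and $u_i\ge1/\Delta$ on $U$. By~\eqref{eq:claim}, at least $j-1$ vertices $i\in U$ have $u_i\le1/2$. Fix such an $i$ and one of its at least $1/(2u_i)$ neighbors $l\in I'$. Suppose that $l$ has $t$ neighbors in $U\setminus\{i\}$. The pair $(i,l)$ contributes at least $u_it/(4\Delta)$ to $\eta$. Since $(M^{-1}B)_{il}\ge u_i/4$ and $p_l\ge\sum_hY_{hl}^2$, it contributes to $L_Y+Z$ at least
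\[
 u_i^{-1}\bigl(Y_{il}-(M^{-1}B)_{il}\bigr)^2+(c-\iota-d_l)Y_{il}^2
 \ge\frac{u_i}{32}\min\Bigl\{1,\frac{c-\iota-d_l}{\Delta}\Bigr\}.
\]
As $c-d_l\ge j-1-t$, the two contributions total at least $u_i(j-1-\iota)/(32\Delta)$. Finally, $\sigma/(1+\sigma)\ge j/(4\Delta)$. Thus
\[
 \Gamma\ge\frac{(j-1)(j-1-\iota)}{64\Delta}+\frac{\iota j}{4\Delta}\ge\frac{j^2}{256\Delta}.\qedhere
\]
\end{proof}

\subsection{Graphs with small gap}
\begin{lemma}\label{lem:star}
If $\Gamma_1(G)<1/6$, then $G$ consists of isolated vertices and one nontrivial star or one triangle.
\end{lemma}
\begin{proof}
An edgeless graph has gap $1$, so it suffices to exclude two disjoint edges. Given two such edges, all but at most four of the other edges are disjoint from one of them. Hence there are at least $\max\{1,m-5\}\ge m/6$ disjoint pairs of edges. The line graph has spectral radius $\rho=q_1-2=m-1-\Gamma_1(G)$. By Stanley's bound~\cite{Stanley}, $\rho(\rho+1)$ is at most twice its number of edges. Thus $2m\Gamma_1(G)\ge m(m-1)-\rho(\rho+1)\ge m/3$.
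\end{proof}

For $s\ge1$ and $h\ge1$, consider the equation
\begin{equation}\label{eq:gamma}
 \gamma(n+2s-2-\gamma)=2s(s-1)+\frac{4sh}{h+s+1-\gamma}.
\end{equation}
In terms of $\lambda=s-\gamma$, it reads
\begin{equation}\label{eq:lambda}
 \lambda(n-2+\lambda)=s\Bigl(n-s-\frac{4h}{h+1+\lambda}\Bigr).
\end{equation}

\begin{lemma}\label{lem:F}
Let $2\le k<n$ and $s=k-1$. Then $\Gamma_k(F_{n,k})=\gamma_{n,k}\le s$, and this number solves~\eqref{eq:gamma} with $h=1$. Moreover,
\[
 \frac{2k(k-1)^2}{(k+1)(n+2k)}\le\gamma_{n,k}\le2\kappa,\qquad
 \gamma_{n,k}=(1+O(k/n))\frac{2k(k-1)^2}{(k+1)n}.
\]
\end{lemma}
\begin{proof}
The natural quotient matrix of $Q(F_{n,k})$ is
\[
 \begin{pmatrix}n+s-2&2&n-s-2\\ s&s+2&0\\ s&0&s\end{pmatrix}.
\]
Its characteristic polynomial is~\eqref{eq:cubic}, which is also~\eqref{eq:gamma} for $h=1$ with the denominator cleared. By interlacing, two roots are at least $s$ and $\gamma_{n,k}\le s$. The remaining eigenvalues of $Q(F_{n,k})$ are $n-2$, taken $s-1$ times, and copies of $s$. Hence $S_k^+=sn+s+2-\gamma_{n,k}$, whereas $m+\binom{k+1}2=sn+s+2$.

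The right side of~\eqref{eq:gamma} lies between $2k(k-1)^2/(k+1)$ and $2s^2$, and $n-1\le n+2s-2-\gamma_{n,k}\le n+2k$. This gives the two bounds. Substituting $\gamma_{n,k}\le\min\{s,2\kappa\}$ back into~\eqref{eq:gamma} gives the last formula.
\end{proof}

\section{An identity for the gap}\label{sec:split}
Fix a partition $V(G)=S\sqcup T$ with $1\le s=|S|\le k<n$. Put $j=k-s$ and $\nu=|T|-2$. For $X\subseteq T$ with $|X|\ge3$, define $u_X=1/(|X|-2)$ and
\[
 D_X=u_X-\frac1\nu,\qquad g_X=u_X\one_X-\frac{\one_T}\nu,\qquad
 \Omega_X=u_X\one_X\one_X\tp+\diag(\one_{T\setminus X})-\frac{\one_T\one_T\tp}\nu .
\]

\begin{lemma}\label{lem:omega}
If $X\subseteq X'\subseteq T$, then $\Omega_X\succeq\Omega_{X'}\succeq0$. Moreover,
\[
 \|\Omega_X\|\le3,\qquad \ip{g_X}{\one_T}=2D_X,\qquad \|\one_T\|_{\Omega_X}^2=4D_X,\qquad
 \|g_X\|^2=D_X(1+2D_X).
\]
If $z$ is supported on $X$, then $\|z\|_{\Omega_X}^2=\ip{z}{\one_T}^2D_X$. For all vectors $f$ and real numbers $t$,
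\begin{equation}\label{eq:linear}
 \|f\|_{\Omega_X}^2\ge2t\ip{g_X}{f}-t^2D_X .
\end{equation}
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $u_{X'}\ip{\one_{X'}}f^2\le u_X\ip{\one_X}f^2+\sum_{l\in X'\setminus X}f_l^2$. Together with $\Omega_T=0$, this proves the first assertion. The listed formulas follow from $u_X|X|=1+2u_X$. If $z$ is supported on $X$ and has coordinate sum $t$, then $\Omega_Xz=tg_X$ and $\ip{g_X}z=tD_X$. Expanding $\|f-z\|_{\Omega_X}^2\ge0$ gives~\eqref{eq:linear}.
\end{proof}

For $i\in S$, let $N_i=N(i)\cap T$ and $r_i=|N_i|$, and assume $r_i\ge3$. From now on, $u_i,D_i,g_i,\Omega_i$ denote the above quantities for $X=N_i$. Put
\begin{gather*}
 y_i=u_i\one_{N_i},\qquad x_i=e_i+y_i,\qquad \beta=s/\nu,\qquad \sigma=\sum_{i\in S}u_i,\qquad a_S=\sum_{i\in S}a_i,\\
 D=\sigma-\beta=\sum_{i\in S}D_i,\qquad g=\sum_{i\in S}g_i,\qquad \Omega=\sum_{i\in S}\Omega_i .
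\end{gather*}
Thus $D\ge0$, with equality exactly when $S$ is completely joined to $T$. Let $Q_T$ and $m_T$ be the signless Laplacian and the number of edges of $G[T]$. Let $\bar Q_S$ and $\bar m_S$ be those of the complement of $G[S]$.

\begin{lemma}\label{lem:identity}
Put $\LL=\sum_{i\in S}u_i^{-1}x_ix_i\tp+\one_S\one_S\tp-\beta\one_T\one_T\tp$. Then
\begin{equation}\label{eq:identity}
 \Gamma=s-2D+\tr(\bP\LL)+\tr(P\Omega)+R_S+R_T,
\end{equation}
where $R_S=\tr(P\bar Q_S)-\bar m_S$ and $R_T=m_T+\binom{j+1}2-\tr(PQ_T)$. If $a_S\le1/4$, then
\begin{equation}\label{eq:RSRT}
 R_S\ge\tfrac12\bar m_S,\qquad R_T\ge\tfrac12\Gamma_j(G[T])-(j+1)a_S .
\end{equation}
\end{lemma}
\begin{proof}
Comparing blocks gives $Q(G)-sI=\LL-\Omega+Q_T-\bar Q_S$. Also $\tr\LL=\sum_ir_i-s+2D$ and
\[
 m+\binom{k+1}2-ks=\sum_ir_i+m_T-\bar m_S+\binom{j+1}2 .
\]
Subtracting $\tr(P(Q(G)-sI))$ proves~\eqref{eq:identity}. A nonedge $ih$ of $G[S]$ contributes $1-\|\bP(e_i+e_h)\|^2\ge1-2a_S$ to $R_S$. The $T\times T$ block of $P$ has eigenvalues in $[0,1]$ and trace $j+a_S$. Hence $\tr(PQ_T)\le(1-a_S)S_j^+(G[T])+a_SS_{j+1}^+(G[T])$. Now use $\Gamma_j(G[T])\ge0$ and $\Gamma_{j+1}(G[T])\ge0$.
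\end{proof}

The only negative term in $\LL$ has rank one. We remove it by completing squares.

\begin{lemma}\label{lem:square}
Let $v_a$ be vectors, let $\omega_a>0$, and let $\alpha_a$ be real numbers with $A=\sum_a\alpha_a^2/\omega_a<1/\beta$. Put $w=\one_T-\sum_a\alpha_av_a$ and $v_a'=v_a-(\beta\alpha_a/\omega_a)\one_T$. Then
\[
 \sum_a\omega_a\|\bP v_a\|^2-\beta\|\bP\one_T\|^2\ge\sum_a\omega_a\|\bP v_a'\|^2-\frac{\|w\|^2}{1/\beta-A}.
\]
\end{lemma}
\begin{proof}
The left side minus the sum on the right is $(1/\beta-A)\|f\|^2-2\ip fw$, where $f=\beta\bP\one_T$.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that $k\le n/10$ and $\sigma,a_S\le1/4$. Then
\[
 \Gamma\ge\frac{2s(s-1)}n-(2+16\kappa)\sigma+\tfrac12\bar m_S+R_T+\Sigma
\]
for some $\Sigma\ge0$. If all $r_i\ge4s+2$, we may take $\Sigma\ge\frac16\sum_{i,h\in S}\bigl(\frac1{r_i+r_h}-\frac1\nu\bigr)_+-\sigma$.
\end{lemma}
\begin{proof}
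Here $\nu\ge0.7n$ and $\beta\le1/7$. Apply Lemma~\ref{lem:square} to the triples $(v_a,\omega_a,\alpha_a)=(x_i,u_i^{-1},2)$ and $(\one_S,1,-1)$. Then $A=1+4\sigma$ and $w=\one_T-\one_S-2\sum_iy_i$. The entries of $\sum_iy_i$ lie in $[0,\sigma]$ and have sum $s+2\sigma$. Hence $\|w\|^2\le\nu+2-3s+4s\sigma$, and
\[
 s-\frac{\|w\|^2}{1/\beta-A}\ge\frac{s(2s-2-8s\sigma)}{\nu-s-4s\sigma}\ge\frac{2s(s-1)}n-16\kappa\sigma .
\]
By Lemma~\ref{lem:identity}, the first assertion holds with $\Sigma=\tr(P\Omega)+\sum_iu_i^{-1}\|\bP x_i'\|^2$, where $x_i'=x_i-2\beta u_i\one_T$.

Now suppose all $r_i\ge4s+2$. Then $\|x_i'-e_i\|^2\le u_i^2(r_i+s)\le2u_i$. The Gram matrix of the $x_i'$ is therefore at most $2I$, so $2\tr(P\Omega)\ge\sum_i\|Px_i'\|_\Omega^2$. Since $x_i=Px_i'+\bP x_i'+2\beta u_i\one_T$ and $\|\Omega\|\le3s\le u_i^{-1}$, we have
\[
 \tfrac13\|y_i\|_\Omega^2\le\|Px_i'\|_\Omega^2+u_i^{-1}\|\bP x_i'\|^2+16\beta^2u_i^2D .
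\]
Summing gives $\frac13\sum_i\|y_i\|_\Omega^2\le2\Sigma+\sigma$. Finally, Lemma~\ref{lem:omega} gives $\|y_i\|_{\Omega_h}^2\ge D_{N_i\cup N_h}\ge\bigl(\frac1{r_i+r_h}-\frac1\nu\bigr)_+$.
\end{proof}

\section{The asymptotic bound}\label{sec:asym}
We apply Lemma~\ref{lem:first} to vertices of large degree and Lemma~\ref{lem:degree} to the remaining graph. The place where the degree sequence is cut has to be chosen to suit $G$.

\begin{proposition}\label{prop:asym}
Let $2\le k\le n/10$ and $\Gamma\le2\kappa$. Let $S_0$ be the set of vertices of degree at least $\Delta=16k+n/k$, and put $j_0=k-|S_0|$. Then $0\le j_0=O(1+\kappa)$ and
\[
 (2\kappa-\Gamma)+\sum_{i\in S_0}\frac1{d_i}+\Gamma_{j_0}(G-S_0)=O\Bigl((1+\kappa)\frac kn\Bigr).
\]
\end{proposition}
\begin{proof}
Since $\Gamma_{k+1}(G)\ge0$, we have $q_{k+1}\le k+1+\Gamma\le3k$. Hence
\[
 d_ia_i-\sqrt{d_ia_i}\le e_i\tp Q(G)\bP e_i\le3ka_i ,
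\]
which gives $a_i\le4/d_i\le1/(4k)$ for $i\in S_0$. As $\sum_ip_i=k$, it follows that $j_0\ge0$.

Label the vertices so that $d_1\ge\dots\ge d_n$. For $j_0<l\le k$, put $w_l=1/d_{k+1-l}$ if $d_{k+1-l}\le n/4$, and put $w_l=0$ otherwise. Also put $w_{k+1}=0$. This sequence is nonincreasing and bounded by $1/\Delta$. For $j_0\le j\le k$, let
\[
 S=\{1,\dots,k-j\},\qquad \Lambda_j=\sum_{l>j}(l-j)w_l,\qquad b_j=j+1+\kappa .
\]
If $j<k$, then $u_i\le2/d_i$ on $S$, and all hypotheses of Lemma~\ref{lem:first} hold. Both $\sigma$ and $a_S$ are $O(k/n+\sum_{l>j}w_l)$. If $d_h\le d_i\le n/4$, then $\frac1{r_i+r_h}-\frac1\nu\ge\frac1{7d_i}$, so $\Sigma\ge\Lambda_j/42-\sigma$. With~\eqref{eq:RSRT}, we obtain an absolute constant $C_0$ such that
\[
 (2\kappa-\Gamma)+\tfrac1{42}\Lambda_j+\tfrac12\Gamma_j(G-S)\le C_0b_j\Bigl(\frac kn+\sum_{l>j}w_l\Bigr).
\]
The terms on the right with $l-j\ge84C_0b_j$ total at most $\Lambda_j/84$. Hence, for an absolute constant $C_1\ge2$,
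\begin{equation}\label{eq:scale}
 (2\kappa-\Gamma)+\Lambda_j+\Gamma_j(G-S)\le C_1\bigl(b_jk/n+b_j^2w_{j+1}\bigr).
\end{equation}
This also holds trivially for $j=k$.

To bound $j_0$, assume $j_0\ge2+\kappa$ and put $\Theta=j_0^2/\Delta$. At most $j-j_0$ vertices of $G-S$ have degree at least $\Delta$. So Lemma~\ref{lem:degree} and~\eqref{eq:scale} give
\begin{equation}\label{eq:scale2}
 \Lambda_j+c_0\Theta\le2C_1jk/n+4C_1j^2w_{j+1}\qquad(j_0\le j\le k).
\end{equation}
Let $c_1=c_0/(8C_1)$, and fix an integer $A$ with $c_1\log(A/2)\ge8C_1$. If $j^2w_{j+1}\le c_1\Theta$ for some $j$ with $j_0\le j\le\min\{k,Aj_0\}$, then~\eqref{eq:scale2} gives $\Theta=O(j_0k/n)$. Otherwise $Aj_0<k$ and
\[
 \Lambda_{j_0}\ge\sum_{j=2j_0}^{Aj_0}\frac j2\cdot\frac{c_1\Theta}{j^2}\ge4C_1\Theta\ge4C_1j_0^2w_{j_0+1}.
\]
Then~\eqref{eq:scale2} at $j=j_0$ again gives $\Theta=O(j_0k/n)$. Thus $j_0=O(\Delta k/n)=O(1+\kappa)$.

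Finally, take $j=j_0$ in~\eqref{eq:scale}, and use $\Delta\ge(1+\kappa)n/k$ and $\sum_{i\in S_0}1/d_i\le\Lambda_{j_0}+4k/n$.
\end{proof}

\section{Extremal graphs for small \texorpdfstring{$k$}{k}}\label{sec:small}
In this section $n\to\infty$, $2\le k\le\sqrt n$, and $G$ is extremal. In particular, $\Gamma\le\gamma_{n,k}\le2\kappa\le2$. Deleting or adding an edge cannot lower the gap, so Fan's principle gives
\begin{equation}\label{eq:opt}
 \|P(e_i+e_l)\|^2\ge1\quad(il\in E(G)),\qquad \|P(e_i+e_l)\|^2\le1\quad(il\notin E(G)).
\end{equation}

\subsection{Approximate structure}
\begin{lemma}\label{lem:structure}
For large $n$, there is a clique $S$ of size $s=k-1$ such that $\sigma$, $a_S$ and $R_T$ are $O(k/n)$. Apart from isolated vertices, $G[T]$ is a star or a triangle, and its number $h\ge1$ of edges satisfies $h\le r_i+1$ for all $i\in S$.
\end{lemma}
\begin{proof}
We first find a set $S$ of size $k-1$ with $\sigma=O(k/n)$, using Proposition~\ref{prop:asym}. If $j_0\le1$, take a subset of $S_0$. If $j_0\ge2$, then $\Gamma_{j_0}(G-S_0)=O(k/n)$. By Lemma~\ref{lem:degree} with $j=2$, the graph $G-S_0$ has $j_0-1$ vertices whose degrees are at least a constant times $n/k$. Add them to $S_0$. Since $j_0=O(1)$, the resulting set is as required.

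Consider any such set $S$. For $i\in S$, summing~\eqref{eq:opt} over $l\in N_i$ gives
\[
 0\le\sum_{l\in N_i}(p_l-a_i+2c_{il})\le1+a_S-r_ia_i+2\sqrt{r_ia_i}.
\]
Thus $r_ia_i\le6+2a_S$, and summing over $i$ yields $a_S=O(\sigma)$. Lemma~\ref{lem:first} and~\eqref{eq:RSRT} now show that $\bar m_S$, $R_T$ and $\Gamma_1(G[T])$ are $O(k/n)$. So $S$ is a clique, and Lemma~\ref{lem:star} applies to $G[T]$.

Suppose that $h>r_i$, where $r_i$ is the smallest of these numbers. Since $r_i\to\infty$, the edges of $G[T]$ form a star. Exchange its center with $i$. The new set $S$ still has $\sigma=O(k/n)$, so the preceding paragraph applies to it. Its vertices have at least $r_i-1$ neighbors outside it, and at most $r_i$ edges lie outside it. This gives the last assertion.
\end{proof}

\subsection{The exact bound}
\begin{proposition}\label{prop:exact}
Fix $\varepsilon>0$. Suppose that $\kappa\le\frac14-\varepsilon$, or that $\kappa\le\frac13-\varepsilon$ and $G$ is a threshold graph. Then $G\cong F_{n,k}$ for large $n$.
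\end{proposition}
\begin{proof}
Take a sequence of counterexamples, with $S$ as in Lemma~\ref{lem:structure}. Passing to a subsequence, we may assume that each of $h$ and $h/s$ is bounded or tends to infinity.

Put $q=h+1$. Then $Q_T=q\xi\xi\tp+\Pi$, where $\xi\ge0$ is a unit vector supported on the set $U$ of non-isolated vertices of $G[T]$, and $\Pi$ is the projection onto the eigenspace for the eigenvalue $1$. We have $\Pi\one_T=0$, and $\Pi=0$ if $h=1$. The number $\mu=\ip{\xi}{\one_T}$ satisfies $\mu^2=4h/q$. Also
\[
 R_T=q\|\bP\xi\|^2-\tr(P\Pi)\ge h\|\bP\xi\|^2-a_S ,
\]
so $\|\bP\xi\|=o(1)$. The projection $P_0=\sum_{i\in S}e_ie_i\tp+\xi\xi\tp$ therefore satisfies
\begin{equation}\label{eq:P0}
 \|P-P_0\|_F^2=2\bigl(a_S+\|\bP\xi\|^2\bigr)=o(1).
\end{equation}
By~\eqref{eq:opt}, a vertex $l$ with $\xi_l$ bounded away from zero is adjacent to all of $S$.

Comparing the two sides of~\eqref{eq:gamma} at $0$ and $3\kappa$ shows that its least positive root $\gamma_h$ is less than $3\kappa=o(s)$. Note that $\gamma_1=\gamma_{n,k}$. Put $\chi=0$ if $h=1$, and $\chi=\min\{h,s\}/n$ otherwise. For $h\ge2$, subtracting the equations for $h$ and $1$ gives
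\begin{equation}\label{eq:gain}
 \gamma_h-\gamma_1=\frac{1+o(1)}n\Bigl(\frac{4sh}{h+s+1}-\frac{4s}{s+2}\Bigr)\ge\frac\chi3 .
\end{equation}

\medskip\noindent\textbf{Step 1: completing squares.} Put
\[
 \lambda=s-\gamma_h,\qquad \zeta=\frac{\nu}{\nu+s+\lambda},\qquad
 \alpha=\frac{\zeta(s+\lambda)}s\le2,\qquad \alpha'=\frac{\zeta q\mu}{q+\lambda}\le2 .
\]
Then $\alpha\beta=1-\zeta$. Apply Lemma~\ref{lem:square} to the triples $(x_i,u_i^{-1},\alpha)$, $(\one_S,1,-\zeta)$ and $(\xi,q,\alpha')$. Since $\sum_ix_i=\one_S+\beta\one_T+g$, we have $w=w_0-\alpha g$ and $A=A_0+\alpha^2D$, where
\[
 w_0=\zeta\one_T-\alpha'\xi-\frac{\zeta\lambda}s\one_S,\qquad A_0=\alpha^2\beta+\zeta^2+\frac{\alpha'^2}q .
\]
Expanding and using~\eqref{eq:lambda}, we find
\[
 \|w_0\|^2+\lambda A_0=\zeta^2\Bigl(\nu+2-\frac{4h}{q+\lambda}+\frac{\lambda(s+\lambda)}s+\frac{\lambda(s+\lambda)^2}{s\nu}\Bigr)=\frac\lambda\beta .
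\]
The entries of $g$ are at most $D$, so $-\ip{w_0}g\le\alpha'\mu D\le4D$. Put $V=\|g\|^2$. Since $1/\beta-A=(1+o(1))n/s$, we get
\[
 \frac{\|w\|^2}{1/\beta-A}\le\lambda+\frac{4sD+16D+4V}{1/\beta-A}\le\lambda+4\kappa D+o(D+V).
\]
The shifted vectors of Lemma~\ref{lem:square} are
\[
 x_i'=x_i-\alpha\beta u_i\one_T,\qquad v=\one_S+\zeta\beta\one_T,\qquad \xi'=\xi-(\beta\alpha'/q)\one_T,
\]
and $\beta\alpha'/q=O(1/n)$. Define
\[
 L=\sum_{i\in S}u_i^{-1}\|\bP x_i'\|^2,\qquad Y=\|\bP\xi'\|^2,\qquad \EE=D+V+L+qY+\chi .
\]
Then~\eqref{eq:identity} gives
\begin{equation}\label{eq:step1}
 \Gamma\ge\gamma_h-(2+4\kappa)D+L+qY+\|\bP v\|^2+\tr(P\Omega)-\tr(P\Pi)-o(\EE).
\end{equation}

\medskip\noindent\textbf{Step 2: the last three terms.} We have $\sum_ix_i'-v=g-\alpha\beta D\one_T$, while $\|\sum_i\bP x_i'\|^2\le\sigma L$ and $\|\alpha\beta D\one_T\|^2=o(D)$. By~\eqref{eq:P0},
\begin{equation}\label{eq:v}
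 \|\bP v\|^2=\|\bP g\|^2+o(\EE)=V-\ip\xi g^2+o(\EE).
\end{equation}
Next, $\sum_i\|x_i'-e_i\|^2+\|\xi'-\xi\|^2=O(\sigma)$. By~\eqref{eq:P0}, the $k$ vectors $Px_i'$ and $P\xi'$ have Gram matrix $I+o(1)$ in operator norm, so they span the range of $P$. Hence, for every $\Theta\succeq0$,
\begin{equation}\label{eq:frame}
 \tr(P\Theta)=(1+o(1))\Bigl(\sum_{i\in S}\|Px_i'\|_\Theta^2+\|P\xi'\|_\Theta^2\Bigr).
\end{equation}
Take $\Theta=\Pi$. We have $\Pi\xi'=0$ and $\Pi x_i'=\Pi y_i=\Pi g_i$, with $\sum_i\|g_i\|^2\le3D$ and $\sum_i\|\bP x_i'\|^2\le\sigma L$. Thus
\begin{equation}\label{eq:Pi}
 \tr(P\Pi)\le\sum_{i\in S}\|\Pi y_i\|^2+Y+o(\EE).
\end{equation}
Now take $\Theta=\Omega$. Since $\ip{g_i}{x_i'}=D_i(1+2u_i-2\alpha\beta u_i)\ge D_i$, inequality~\eqref{eq:linear} with $t=1$ gives
\[
 \sum_i\|Px_i'\|_\Omega^2\ge\sum_i\bigl(2\ip{g_i}{Px_i'}-D_i\bigr)\ge D-2\sqrt{3\sigma DL}.
\]
Let $\tilde u_i,\tilde D_i,\tilde g_i$ correspond to the set $N_i\cup U$, and put $\tilde D=\sum_i\tilde D_i\le D$ and $\tilde g=\sum_i\tilde g_i$. Then $\ip{\tilde g}{\xi'}=\mu\tilde D+o(D)$. By Lemma~\ref{lem:omega}, $\|P\xi'\|_\Omega^2\ge2t\ip{\tilde g}{P\xi'}-t^2\tilde D$. So for $0\le t\le2$,
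\begin{equation}\label{eq:Om}
 \tr(P\Omega)\ge D+(2t\mu-t^2)\tilde D-2t\|\tilde g\|\sqrt Y-o(\EE).
\end{equation}

\medskip\noindent\textbf{Step 3: using the hypothesis on $\kappa$.} There are constants $\theta\in(0,1)$ and $c>0$, depending only on $\varepsilon$, such that
\begin{align}
 (4\theta-2\theta^2-1-4\kappa)D+V+2Y-2\theta\sqrt{2VY}&\ge c(D+V+Y),\label{eq:form1}\\
 (1-4\kappa)D+V&\ge c(D+V).\label{eq:form2}
\end{align}
If $\kappa\le\frac14-\varepsilon$, take $\theta$ close to $1$. If $G$ is a threshold graph, the sets $N_i$ are nested. For $N_i\subseteq N_l$ we have $\ip{g_i}{g_l}=D_l(1+2D_i)\ge0$, and hence $V\ge D$. This gives~\eqref{eq:form2} for $\kappa\le\frac13-\varepsilon$. With $\theta=2/3$, the left side of~\eqref{eq:form1} is
\[
 \bigl(\tfrac79-4\kappa\bigr)D+\tfrac59V+\bigl(\tfrac23\sqrt V-\sqrt{2Y}\bigr)^2,
\]
so~\eqref{eq:form1} follows as well. We now show that $\Gamma-\gamma_1\ge c'\EE$ for some fixed $c'>0$.

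\medskip\noindent\textbf{Case 1.} $h$ is bounded. Then $U\subseteq N_i$ for all $i\in S$. Hence $\tilde g=g$, $\tilde D=D$, $\Pi y_i=0$ and $\ip\xi g^2=\mu^2D^2=o(D)$. By~\eqref{eq:Pi}, or by $\Pi=0$ if $h=1$, we have $qY-\tr(P\Pi)\ge2Y-o(\EE)$. Use~\eqref{eq:Om} with $t=\sqrt2\,\theta$, noting that $\mu\ge\sqrt2$. Then \eqref{eq:step1}, \eqref{eq:v} and~\eqref{eq:form1} give
\[
 \Gamma\ge\gamma_h+L+c(D+V+Y)-o(\EE).
\]
The claim follows from~\eqref{eq:gain}.

\medskip\noindent\textbf{Case 2.} $h\to\infty$. Then $G[U]$ is a star, its center is adjacent to all of $S$, and $\mu\to2$. Also $\sigma^2=O(s^2/n^2)=o(\chi)$, so $\ip\xi g^2\le4\sigma^2=o(\chi)$. Let $i\in S$ be nonadjacent to $b_i$ leaves, and put $z_i=b_iu_i\le hu_i$. Then
\[
 \tilde u_i=\frac{u_i}{1+z_i},\qquad \|\Pi y_i\|^2=\frac{u_i^2b_i(h-b_i)}h,\qquad
 \|\tilde g_i-g_i\|^2\le3(u_i-\tilde u_i)\le3hu_i^2 .
\]
Here the norm of $\tilde g_i-g_i$ is computed by Lemma~\ref{lem:omega}, with $N_i\cup U$ in place of $T$. It follows that $\|\tilde g\|^2\le2V+6h\sigma^2$, and so
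\[
 4\|\tilde g\|\sqrt Y\le hY/2+8\|\tilde g\|^2/h=hY/2+o(\EE).
\]
Use~\eqref{eq:Om} with $t=2$. Then \eqref{eq:step1}, \eqref{eq:v}, \eqref{eq:Pi} and~\eqref{eq:form2} give
\[
 \Gamma\ge\gamma_h+L+c(D+V)+\frac{hY}2-\sum_{i\in S}\ell_i-o(\EE),\qquad
 \ell_i=2D_i-4\tilde D_i+\|\Pi y_i\|^2 .
\]
Lemma~\ref{lem:structure} gives $hu_i\le1+3u_i$, so $\|\Pi y_i\|^2\le u_iz_i(1-z_i)+O(u_i^2)$. Also $4\tilde u_i\ge u_i(3-z_i)$. Therefore
\[
 \ell_i\le2/\nu-u_i(1-z_i)^2+O(u_i^2)\le2/\nu+O(u_i^2).
\]
If $hu_i\le2/5$, we also have $\ell_i\le-2D_i+5hu_i^2\le5hu_i/\nu$. Thus in all cases $\ell_i\le\min\{2,5hu_i\}/\nu+O(u_i^2)$, and
\[
 \sum_{i\in S}\ell_i\le\min\{2s,5h\sigma\}/\nu+o(\chi).
\]
If $h/s$ is bounded, this is $o(\chi)$. If $h/s\to\infty$, it is at most $(2+o(1))\chi$, while~\eqref{eq:gain} gives $\gamma_h-\gamma_1\ge(8/3-o(1))\chi$. The claim follows in both cases.

\medskip
Since $\Gamma\le\gamma_1$, we conclude that $\EE=0$ for large $n$. Then $h=1$ and $D=0$, so $G\cong F_{n,k}$. This contradicts the choice of the sequence.
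\end{proof}

\section{Constructions for large \texorpdfstring{$k$}{k}}\label{sec:large}
We begin with $k$ close to $n$, where we pass to the complement as in~\cite{CHJL}.

\begin{proposition}\label{prop:top}
For $1\le j<n$, we have $0\le\Gamma(n,n-j)-(n-3j)\le10j\sqrt{j/n}$.
\end{proposition}
\begin{proof}
Let the complement $\bar G$ have $\bar m$ edges and signless Laplacian $\bar Q$. Write $S_j(\cdot)$ for the sum of the $j$ largest eigenvalues of a matrix. From $Q(G)=(n-2)I+J-\bar Q$ we get
\[
 \Gamma_{n-j}(G)=n-3j+\Gamma_j(\bar G)+S_j(\bar Q)-S_j(\bar Q-J).
\]
The lower bound follows from Theorem~\ref{thm:YZ}. Compressing to $\one^\perp$ gives
\[
 S_j(\bar Q-J)\ge S_j\bigl(\bar Q^{1/2}(I-J/n)\bar Q^{1/2}\bigr)\ge S_j(\bar Q)-4\bar m/n .
\]
Take $\bar G=F_{t,j}\sqcup(n-t)K_1$ with $t=\lceil\sqrt{jn}\,\rceil$. Then $\Gamma_j(\bar G)\le2j^2/t$ and $\bar m\le jt$, which gives the upper bound.
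\end{proof}

\begin{proposition}\label{prop:beat}
Fix $\varepsilon>0$. If $n$ is large, $k<n$ and $\kappa\ge\frac14+\varepsilon$, then $\Gamma(n,k)<\gamma_{n,k}$.
\end{proposition}
\begin{proof}
By passing to subsequences, it suffices to treat the following three cases as $n\to\infty$.

\medskip\noindent\textbf{Case 1.} $\kappa$ is bounded. Let $s=k-1$ and $\nu=n-k-1$, and let $t\in\{0,\lfloor\nu/s\rfloor\}$. In $F_{n,k}$, choose $s$ disjoint sets, each consisting of $t$ vertices of degree $s$. Delete the edges between the $i$th vertex of $K_s$ and the $i$th set, and call the resulting graph $G_t$. Thus $G_0=F_{n,k}$. Put $\rho=\nu-t+1$ and $d=t(s-1)/\rho$.

Consider $Q(G_t)-sI$. Vectors that take values $f_i$ on $K_s$, with $\sum_if_i=0$, and a fixed multiple of $f_i$ on the $i$th set, give the eigenvalue $\nu-t+\epsilon$ with multiplicity $s-1$. Here $\epsilon\ge0$ and $\epsilon(\rho+\epsilon)=t$, so $(s-1)\epsilon=d+o(1/n)$. Vectors constant on the natural classes give the roots of
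\begin{equation}\label{eq:secular}
 z-(\nu-t+s)=\frac{t(s-1)^2}{z+1}+\frac{s(\nu-st)}z+\frac{2s}{z-2}.
\end{equation}
One root $z_2$ lies just below $2$. It satisfies $2-z_2\sim4/n$ for $t=0$, and $2-z_2\sim6/n$ for $t>0$. Write the largest root as $z_1=\nu-t+2s-\eta_t$. Adding these $k$ eigenvalues gives
\begin{equation}\label{eq:Gt}
 \Gamma_k(G_t)\le\eta_t-d+(2-z_2)+o(1/n),
\end{equation}
with equality for $t=0$. Multiplying~\eqref{eq:secular} by $z_1$ gives
\begin{equation}\label{eq:eta}
 \eta_t(\nu-t+3s-\eta_t)=2s(s-1)+d\rho+\frac{t(s-1)^2}{z_1+1}+o(1).
\end{equation}
Now let $t>0$. Then $d=1+o(1)$, $\eta_0=2\kappa+o(1)$ and $\eta_t=2\kappa+1+o(1)$. Subtracting the two instances of~\eqref{eq:eta} yields
\[
 (\eta_t-\eta_0)\bigl(\rho+3s-2-4\kappa+o(1)\bigr)=d\rho+\frac{t(s-1)^2}{z_1+1}+t\eta_0+o(1).
\]
The two remaining terms are
\begin{align*}
 \frac{t(s-1)^2}{z_1+1}&=\frac{(s-1)d\rho}{\rho+2s-\eta_t}=d(s-1-2\kappa)+o(1),\\
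 t\eta_0&=\frac{2sd\rho}{\nu+3s-\eta_0}+o(1)=d(2s-2-6\kappa)+o(1).
\end{align*}
Hence $\eta_t-\eta_0-d=-(1+4\kappa+o(1))/n$. By~\eqref{eq:Gt},
\[
 \Gamma_k(G_t)-\gamma_{n,k}\le\frac{1-4\kappa+o(1)}n<0 .
\]

In the other two cases, put $\lambda=k-1-\gamma_{n,k}\ge0$. This number satisfies~\eqref{eq:lambda} with $h=1$ and with $k-1$ in place of $s$.

\medskip\noindent\textbf{Case 2.} $\kappa\to\infty$ and $n-k\to\infty$. By~\eqref{eq:lambda}, we have $(k-1)(n-k-1)/(2n)\le\lambda\le n-k+1$, so $k\lambda/n\to\infty$. Put $s=k-2$ and $p=\lfloor\lambda/5\rfloor$. Let $F$ be $F_{p,2}$ with isolated vertices added to reach order $n-s$. Then $F$ has $p$ edges, and $\eta=\Gamma_2(F)\le8/p=o(k/n)$.

The eigenvalues of $Q(K_s\vee F)-sI$ are $n-s-2$, taken $s-1$ times, and those of
\[
 R=\begin{pmatrix}n-2&\sqrt s\,\one\tp\\ \sqrt s\,\one&Q(F)\end{pmatrix}.
\]
By interlacing and the trace, the three largest eigenvalues of $R$ sum to at least $n-2+S_2^+(F)-\lambda_{\min}(R)$. Hence $\Gamma_k(K_s\vee F)\le s+\eta+\lambda_{\min}(R)$.

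Put $\Lambda=\lambda-1+\eta\ge4p$. From $\lambda(n-2+\lambda)\le(s+1)(n-s-1)$ we get
\[
 \Lambda(n-2+\Lambda)\le s(n-s)-2s+3n\eta<s(n-s-1).
\]
On the other hand,
\[
 \one\tp(Q(F)+\Lambda I)^{-1}\one\ge\frac{n-s}\Lambda-\frac{4p}{\Lambda^2}\ge\frac{n-s-1}\Lambda .
\]
The Schur complement of $Q(F)+\Lambda I$ in $R+\Lambda I$ is therefore negative. So $\lambda_{\min}(R)<-\Lambda$, and $\Gamma_k(K_s\vee F)<s+\eta-\Lambda=\gamma_{n,k}$.

\medskip\noindent\textbf{Case 3.} $j=n-k$ is constant. By~\eqref{eq:lambda}, $\lambda$ tends to the nonnegative solution $\lambda_*$ of $\lambda_*=j+1-4/(2+\lambda_*)$. We have $\lambda_*=0$ for $j=1$, and $\lambda_*<j+1$ for all $j$. Thus $\lambda_*<2j-1$. By Proposition~\ref{prop:top}, $\gamma_{n,k}-\Gamma(n,k)\to2j-1-\lambda_*>0$.
\end{proof}

\section{Conclusions and remarks}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (i) follows from Lemma~\ref{lem:F} and Proposition~\ref{prop:exact}. Part (ii) is Proposition~\ref{prop:beat}. In the range of (iii), an extremal threshold graph would be $F_{n,k}$ by Proposition~\ref{prop:exact}, contrary to (ii).
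\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is contained in Theorem~\ref{thm:YZ}, so let $k\ge2$. Put $B_k=2k(k-1)^2/(k+1)\le2k^2$, and let $c>0$ be a sufficiently small absolute constant.

If $k\ge cn$, then Lemma~\ref{lem:degree} with $j=k$ and $\Delta=n$ gives $\Gamma\ge c_0k^2/n\ge B_k/(Ck)$ for $C\ge2/(cc_0)$. Now let $k<cn$, so that $n>2/c$ is large. If $k\le\sqrt n/4$, then Theorem~\ref{thm:exact}(i) and Lemma~\ref{lem:F} give $\Gamma\ge B_k/(n+2k)$. If $k>\sqrt n/4$, then $1+\kappa=O(\kappa)$, and Proposition~\ref{prop:asym} gives $\Gamma\ge2\kappa(1-O(k/n))\ge B_k/(n+Ck)$ for a suitable $C$. This proves the inequality. The formula for $\Gamma(n,k)$ follows from it and Lemma~\ref{lem:F}.
\end{proof}

\begin{remark}
The projection formulation comes from Fan's principle, as used in~\cite{KT,YZ}. Our proofs rely on Theorem~\ref{thm:YZ} and on the two estimates quoted in Section~\ref{sec:prelim}, so they do not give an independent proof of the conjecture of~\cite{AOT}. Bounding eigenvalue sums through stars is also a known idea; see Lew~\cite{Lew}. Lemma~\ref{lem:identity} keeps a rank-one term from each star and collects the remainders in the positive semidefinite matrix $\Omega$, which vanishes for $F_{n,k}$.
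\end{remark}

\begin{remark}
We have determined $\Gamma(n,k)$ within a constant factor for all $2\le k<n$, asymptotically when $k=o(n)$ or $n-k=o(n)$, and exactly when $2\le k\le(\frac12-o(1))\sqrt n$. We have not computed the constant $C$ or the lower bound on $n$ in Theorem~\ref{thm:exact}. The extremal graphs for $k\ge(\frac12-o(1))\sqrt n$ remain unknown in general, as does the asymptotic value of $\Gamma(n,\lfloor\alpha n\rfloor)/n$ for fixed $0<\alpha<1$. Theorem~\ref{thm:exact}(iii) shows that the search for extremal graphs cannot be confined to threshold graphs, in contrast with the Laplacian case.
\end{remark}

\end{document}
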